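\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Moments and frequency of the large values\\ of Kalm\'ar's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(n)$ be the number of ways of writing $n$ as an ordered product of integers larger than $1$. Define $\rho>1$ by $\zeta(\rho)=2$ and put $\theta=1/\rho$. The moment $M_\beta(x)=\sum_{n\le x}K(n)^\beta$ is known to be $x^{\max(1,\beta\rho)+o(1)}$. We determine the size of the factor $x^{o(1)}$ for every $\beta>0$, closing the gaps in the estimates of Lebowitz-Lockard. Its logarithm is $(C+o(1))$ times
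\[
(\log\log x)^{1/(1-\beta)},\qquad (\log x)^{\theta}\log\log x,\qquad (\log x)^{\theta}/\log\log x
\]
according as $\beta<\theta$, $\beta=\theta$ or $\beta>\theta$, with an explicit constant $C$ in each case. For $\beta<\theta$ we obtain an asymptotic formula for $M_\beta(x)$ itself.

We also estimate the number of $n\le x$ with $K(n)\ge y$, with a sharp secondary factor, uniformly in a wide range of $y$.
\end{abstract}

\noindent{\bf Keywords:} ordered factorizations, Kalm\'ar's function, moments, large deviations, divisor functions.

\noindent{\bf Mathematics Subject Classification:} 11N37, 11N56, 11N64.

\section{Introduction}

For $r\ge 0$, define $\tau_r(n)$ by $\zeta(s)^r=\sum\tau_r(n)n^{-s}$. For $r\ge1$ this function is multiplicative, and
\begin{equation}\label{taup}
\tau_r(p^j)=\binom{r+j-1}{j}=\prod_{0\le i<j}\frac{r+i}{1+i}.
\end{equation}
Kalm\'ar's function $K(n)$ counts the finite sequences of integers larger than $1$ whose product is $n$. For instance $K(1)=1$, and $K(18)=8$, the sequences being $18$, $2\cdot9$, $9\cdot2$, $3\cdot6$, $6\cdot3$, $2\cdot3\cdot3$, $3\cdot2\cdot3$ and $3\cdot3\cdot2$. The function $K$ is not multiplicative. Expanding its generating series $1/(2-\zeta(s))$ in powers of $\zeta(s)$ gives
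\begin{equation}\label{Ktau}
K(n)=\sum_{r\ge0}2^{-r-1}\tau_r(n).
\end{equation}

Let $\rho=1.7286\ldots$ satisfy $\zeta(\rho)=2$, and let $\theta=1/\rho=0.5784\ldots$. We study
\[
M_\beta(x)=\sum_{n\le x}K(n)^\beta\quad(\beta>0),\qquad N(x,y)=\#\{n\le x:\ K(n)\ge y\}.
\]
Kalm\'ar \cite{Kal} proved that $M_1(x)\sim -x^\rho/(\rho\zeta'(\rho))$; see Hwang \cite{Hwa} for the error term. The maximal order of $K$ was investigated by Hille \cite{Hil}, Erd\H os \cite{Erd}, Evans \cite{Eva}, and Klazar and Luca \cite{KL}. Del\'eglise, Hernane and Nicolas \cite{DHN} showed that $\rho\log x-\max_{n\le x}\log K(n)$ has order $(\log x)^\theta/\log\log x$.

The other moments were taken up by Lebowitz-Lockard \cite{LL}. He found the change of behaviour at $\beta=\theta$, and his estimates give
\[
M_\beta(x)=x^{\max(1,\beta\rho)+o(1)},\qquad N(x,x^\alpha)=x^{1-\alpha\theta+o(1)}\quad(0<\alpha<\rho).
\]
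His upper and lower bounds for the factors $x^{o(1)}$ do not match. The gap is widest for $\beta\le\theta$, where the logarithm of this factor is only placed between a power of $\log\log x$ and a power of $\log x$. To our knowledge, that logarithm had not been evaluated asymptotically for any $\beta\ne1$. The corresponding questions were treated by Pollack \cite{Pol} for unordered factorizations, and by Just and Lebowitz-Lockard \cite{JL} for factorizations into coprime parts.

We evaluate it here for all $\beta>0$. As in \cite{Eva}, the starting point is \eqref{Ktau}. We replace $K(n)^\beta$ by the functions $(2^{-r}\tau_r(n))^\beta$, which have Euler products, and then maximize a concave function of $r$. The optimal $r$ is of the size of a power of $\log\log x$ when $\beta<\theta$, and of the size of $\log x$ when $\beta\ge\theta$.

In Section 2 we estimate these Euler products uniformly in $r$.

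In Section 3, Theorem \ref{th1} gives an asymptotic formula for $M_\beta(x)$ when $\beta<\theta$.

In Section 4, Theorem \ref{th2} estimates $N(x,y)$, and Theorem \ref{th3} estimates the critical moment $M_\theta(x)$.

In Section 5, Theorem \ref{th4} treats $\beta>\theta$. The results of Sections 4 and 5 concern logarithms; they are not asymptotic formulas for $N(x,y)$ or $M_\beta(x)$ themselves.

\paragraph{Notation}
\begin{enumerate}
\item The number $x$ is large, $L=\log x$ and $\ell=\log\log x$.
\item The letter $p$ denotes a prime and $r$ a positive integer. The exponent of $p$ in $n$ is $J_p=J_p(n)$, and $\omega(n)$ is the number of distinct prime factors of $n$.
\item The constant $a=1.1000\ldots$ is defined by
\[
\frac1a=-\frac{\zeta'(\rho)}{\zeta(\rho)}=\sum_p\frac{\log p}{p^\rho-1}.
\]
Since $\log\zeta$ is convex, on any compact subset of $(1,\infty)$ we have
\begin{equation}\label{conv}
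0\le\log\frac{\zeta(s)}2+\frac{s-\rho}{a}\ll(s-\rho)^2 .
\end{equation}
\item We put $w_r(n)=2^{-r}\tau_r(n)$ and $S_r(x)=\sum_{n\le x}w_r(n)^\beta$.
\item Implied constants may depend on $\beta$. The letter $c$ denotes a positive constant, not always the same.
\end{enumerate}

\section{Powers of the divisor functions}

In this section $\beta$ and $s$ lie in fixed compact subsets of $(0,\infty)$ and $(1,\infty)$ respectively. All estimates are uniform in $\beta$, $s$ and $r$.

\subsection{Comparison of $K$ and $w_r$}

\begin{lem}\label{comp}
For all $n$ and $r$ we have $K(n)\ge w_r(n)/2$. If $R=\lceil 11L\rceil$ and $n\le x$, then $K(n)\le R\max_{r\le R}w_r(n)$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{Ktau}, and the second is clear for $n=1$. We have $w_r(n)\le n^2(\zeta(2)/2)^r\le x^2e^{-0.19r}$, so $\sum_{r>R}w_r(n)\le1\le K(n)$ for large $x$. For $n\ge2$, \eqref{Ktau} reads $2K(n)=\sum_{r\ge1}w_r(n)$. Hence $K(n)\le\sum_{r\le R}w_r(n)$.
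\end{proof}

\subsection{The local factors}

\begin{definition}\label{defb}
For $0<u\le1/2$ put $t=ru$ and
\[
b(j)=\binom{r+j-1}{j}u^j(1-u)^r\qquad(j\ge0).
\]
This is the negative binomial law. Its mean is $\mu=ru/(1-u)$, which lies in $[t,2t]$. We also put
\[
\psi=\log\sum_{j\ge0}b(j)^\beta,\qquad \tilde b(j)=e^{-\psi}b(j)^\beta .
\]
\end{definition}

\begin{lem}\label{negbin}
\mbox{}
\begin{enumerate}
\item We have $b(0)\ge e^{-2t}$, $b(1)=tb(0)$ and $b(j)\le t^jb(0)$.
\item For $0\le h\le1/3$ we have $b(j)\le\exp(8th^2-h|j-\mu|)$.
\item The maximum of $b$ is attained at $j^*=\lfloor (r-1)u/(1-u)\rfloor$. If $t\ge1/2$, then $b(j^*)\ge1/(12t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from $1-u\ge e^{-2u}$ and \eqref{taup}.

The function $h\mapsto\log\sum_j b(j)e^{h(j-\mu)}$ and its derivative vanish at $0$. Its second derivative is $rue^h/(1-ue^h)^2$, which is at most $16t$ for $|h|\le1/3$. So the function is at most $8th^2$ on this interval, and part 2 follows.

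The value of $j^*$ comes from $b(j)/b(j-1)=(r+j-1)u/j$. By Markov's inequality, the integers $j\le2\mu$ carry at least half of the mass. There are at most $4t+1\le6t$ of them when $t\ge1/2$.
\end{proof}

\begin{lem}\label{local}
Let $J$ be a random variable with law $\tilde b$.
\begin{enumerate}
\item If $t\le1/2$, then $\psi=t^\beta+O(t^{2\beta}+t)$ and $\E J^2\ll t^\beta$.
\item If $t\ge1/2$, then $|\psi|\ll\log 4t$ and $\E(J-\mu)^2\ll t\log^24t$. Moreover,
\begin{equation}\label{tilt}
\tilde b(j)\le(12t)^\beta\exp(8\beta th^2-\beta h|j-\mu|)\qquad(0\le h\le1/3).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For $t\le1/2$, part 1 of Lemma \ref{negbin} gives
\[
e^\psi=b(0)^\beta(1+t^\beta+O(t^{2\beta})),\qquad \tilde b(j)\le t^{\beta j}.
\]
This proves part 1.

For $t\ge1/2$, part 3 of that lemma gives $e^\psi\ge(12t)^{-\beta}$, and its part 2 then gives \eqref{tilt}. Now take $h=1/(5\sqrt t)$. Summing the bound for $b(j)^\beta$ gives $e^\psi\ll\sqrt t$. If $C$ is large enough, \eqref{tilt} shows that the $j$ with $|j-\mu|>C\sqrt t\log4t$ contribute $O(1)$ to $\E(J-\mu)^2$.
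\end{proof}

\subsection{The Euler product}

We apply Definition \ref{defb} with $u=p^{-s}$, and write $t_p,\mu_p,b_p,\psi_p,\tilde b_p$. Put
\[
P=(2r)^{1/s},
\]
so that $t_p\ge1/2$ exactly when $p\le P$. Chebyshev's estimate and partial summation give
\begin{equation}\label{cheb}
\sum_{p\le P}\log4t_p\ll\frac P{\log P},\qquad \sum_{p>P}t_p^\gamma\ll\frac P{\log P},
\end{equation}
provided that $\gamma s$ stays in a compact subset of $(1,\infty)$.

\begin{lem}\label{euler}
Suppose that $\sigma=\beta s>1$. Then
\begin{equation}\label{F}
F_r(\sigma):=\sum_{n\ge1}\frac{w_r(n)^\beta}{n^\sigma}=\Big(\frac{\zeta(s)}2\Big)^{\beta r}e^{\Psi},
\end{equation}
where
\begin{equation}\label{Psi}
\Psi=\sum_p\psi_p=r^\beta\sum_{p>P}p^{-\sigma}+O\Big(\frac P{\log P}\Big).
\end{equation}
In particular, if $\sigma=1+\delta$ with $0<\delta\le1$, then
\begin{align}
\Psi&\le r^\beta\big(\log(1/\delta)+O(1)\big),\label{Psi1}\\
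\Psi&= r^\beta\Big(\log\frac1{\delta\log 2r}+O(1)\Big)\qquad\text{if }\delta\log 2r\le1.\label{Psi2}
\end{align}
\end{lem}

\begin{proof}
We have $\tau_r(p^j)^\beta p^{-j\sigma}=(1-p^{-s})^{-\beta r}b_p(j)^\beta$, which gives \eqref{F}. Formula \eqref{Psi} follows from Lemma \ref{local} and \eqref{cheb}.

For the last two estimates, note that $P\ll r^\beta$ and $\log P\asymp\log 2r$. We have $\sum_pp^{-1-\delta}=\log(1/\delta)+O(1)$. If $\delta\log2r\le1$, Mertens' estimates give $\sum_{p\le P}p^{-1-\delta}=\log\log P+O(1)$.
\end{proof}

Let $\PP_{r,\sigma}$ be the probability on the positive integers that gives $n$ the mass $w_r(n)^\beta n^{-\sigma}/F_r(\sigma)$. Under it the exponents $J_p$ are independent, with laws $\tilde b_p$. We use Rankin's method in the following form: for any set $\mathcal E$ of integers,
\begin{equation}\label{rankin}
\sum_{n\le x,\ n\in\mathcal E}w_r(n)^\beta\le x^\sigma F_r(\sigma)\,\PP_{r,\sigma}(\mathcal E).
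\end{equation}

\section{The moments of order $\beta<\theta$}

\subsection{The main term}

Fix $\beta\in(0,\theta)$.

\begin{definition}
We put
\[
\lambda=\log\frac2{\zeta(1/\beta)}>0,\qquad T=\lambda+\sum_pp^{-1/\beta},\qquad
\kappa=2^{-\beta}\sqrt{\beta\lambda}\,\Big(\frac T{2\pi}\Big)^{(1-\beta)/2},
\]
and
\[
H_r=2^{-\beta r}\prod_p\bigg\{\Big(1-\frac1p\Big)^{r^\beta}\sum_{j\ge0}\frac{\tau_r(p^j)^\beta}{p^j}\bigg\},\qquad
A_r(x)=H_r\frac{(\log x)^{r^\beta-1}}{\Gamma(r^\beta)}.
\]
\end{definition}

The size of $A_r(x)$ is governed by the strictly concave function
\[
f(v)=v^\beta\ell-\beta\lambda v .
\]
Its maximum is attained at $r_*=(\ell/\lambda)^{1/(1-\beta)}$ and equals $(1-\beta)\lambda r_*$. Note that $\ell=o(r_*)$. Since $f(\xi r_*)=\lambda r_*(\xi^\beta-\beta\xi)$, for each $\eta>0$ there is $c>0$ such that
\begin{equation}\label{far}
f(r)\le f(r_*)-c(r+r_*)\qquad\text{if }|r/r_*-1|\ge\eta .
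\end{equation}

\begin{lem}\label{sizeA}
For all $r\ge1$ we have $\log A_r(x)=f(r)-\ell+O(r^\beta\log2r)$. Consequently
\begin{equation}\label{sumA}
\log\sum_{r\ge1}A_r(x)=f(r_*)-\ell+O(r_*^\beta\log r_*).
\end{equation}
\end{lem}

\begin{proof}
Take $s=1/\beta$ and $z=r^\beta$, so that $t_p^\beta=z/p$ and $P=2^\beta z$. Then
\[
\log H_r=-\beta\lambda r+\sum_p\big(\psi_p+z\log(1-1/p)\big).
\]
By Lemma \ref{local} and \eqref{cheb}, the primes $p\le P$ contribute $O(z\log2r)$. Each $p>P$ contributes $O(t_p^{2\beta}+t_p)$, for a total of $O(z)$. Also $\log\Gamma(z)\ll z\log2r$. This proves the first assertion. The second follows from it and \eqref{far}.
\end{proof}

\subsection{The sums $S_r(x)$}

For fixed $r$, the formula in the next lemma is a case of the Selberg--Delange theorem \cite[Ch.~II.5]{Ten}. We need it for growing $r$.

The proof uses the following consequence of the work of Graham and Vaaler \cite{GV}. Given $\gamma,\varepsilon>0$, there are continuous integrable functions $g_\pm$, with compactly supported Fourier transforms, such that
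\begin{equation}\label{GV}
g_-(u)\le e^{\gamma u}\mathbf 1_{u\le0}\le g_+(u),\qquad\int_{\mathbb R}(g_+-g_-)\le\varepsilon .
\end{equation}

\begin{lem}\label{SD}
Uniformly for $r_*/2\le r\le2r_*$, we have $S_r(x)\sim xA_r(x)$.
\end{lem}

\begin{proof}
Put $z=r^\beta$, $\delta=z/L$, $\sigma=1+\delta$ and $v_0=L^{-1/2}$. Both $r$ and $z$ tend to infinity, and both are at most a power of $\ell$. Let
\[
F_{r,p}(w)=\sum_{j\ge0}\tau_r(p^j)^\beta p^{-jw}.
\]
For $p>z^3$ and $\Re w\ge1$ we have $F_{r,p}(w)(1-p^{-w})^z=1+O(z^2/p^2)$. Therefore
\begin{equation}\label{bigp}
\prod_{p>z^3}F_{r,p}(w)(1-p^{-w})^z=1+o(1).
\end{equation}

Let $p\le z^3$ and $|v|\le v_0$. If $J$ has the law $\tilde b_p$ with $s=1/\beta$, then $\E J\ll r$ by Lemma \ref{local}. Hence
\[
F_{r,p}(\sigma+iv)/F_{r,p}(1)=\E\,p^{-(\delta+iv)J}=1+O(v_0r\log p).
\]
Similarly $(1-p^{-\sigma-iv})^z/(1-1/p)^z=1+O(v_0z)$. With \eqref{bigp}, this gives
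\begin{equation}\label{major}
F_r(\sigma+iv)\sim H_r\,\zeta(\sigma+iv)^z\sim H_r(\delta+iv)^{-z}\qquad(|v|\le v_0).
\end{equation}

Next let $v_0\le|v|\le v_1$, where $v_1$ is fixed. We use $|F_{r,p}(\sigma+iv)|\le F_{r,p}(\sigma)$ for $p\le z^3$, and \eqref{bigp} for the other primes. Since $|\zeta(\sigma+iv)|/\zeta(\sigma)\ll\delta/v_0$, we get
\begin{equation}\label{minor}
\frac{|F_r(\sigma+iv)|}{F_r(\sigma)}\ll\bigg(\frac{|\zeta(\sigma+iv)|}{\zeta(\sigma)}\prod_{p\le z^3}\frac{p+1}{p-1}\bigg)^z\le L^{-z/3}.
\end{equation}

Laplace's integral for $1/\Gamma$ and Stirling's formula give
\[
G:=\frac1{2\pi}\int_{\mathbb R}\frac{e^{iLv}\,dv}{(\delta+iv)^z}=\frac{e^{-z}L^{z-1}}{\Gamma(z)}\asymp\frac{\delta^{1-z}}{\sqrt z}\asymp\int_{\mathbb R}\frac{dv}{|\delta+iv|^z}.
\]
The range $|v|>v_0$ contributes $o(G)$ to the last integral. Let $g$ be a fixed continuous integrable function whose transform $\hat g(v)=\int g(u)e^{iuv}du$ has compact support. Fourier inversion, \eqref{major} and \eqref{minor} now give
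\begin{align*}
\sum_n\frac{w_r(n)^\beta}{n^\sigma}g(\log n-L)&=\frac1{2\pi}\int_{\mathbb R}\hat g(v)F_r(\sigma+iv)e^{iLv}dv\\
&=(\hat g(0)+o(1))H_rG .
\end{align*}
If $g(u)$ is replaced by $e^{\sigma u}\mathbf 1_{u\le0}$, the left side becomes $x^{-\sigma}S_r(x)$. We bound this function above by \eqref{GV} with $\gamma=1$, and below by \eqref{GV} with $\gamma=1+\varepsilon$. Letting $\varepsilon\to0$ gives $S_r(x)\sim x^\sigma H_rG=xA_r(x)$.
\end{proof}

\subsection{The integers that contribute}

Put
\[
W(n)=\sum_{r\ge1}w_r(n)^\beta .
\]
For $n\ge2$, formula \eqref{taup} defines $g_n(v)=\log w_v(n)$ for all real $v>0$. This function is strictly concave, with
\begin{equation}\label{gder}
g_n'(v)=\sum_p\sum_{0\le i<J_p}\frac1{v+i}-\log2,\qquad g_n''(v)=-\sum_p\sum_{0\le i<J_p}\frac1{(v+i)^2}.
\end{equation}
We shall compare $g_n'(\xi r_*)$ with
\[
D(\xi)=\sum_p\log\Big(1+\frac1{\xi(p^{1/\beta}-1)}\Big)+\frac\lambda\xi-\log2 .
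\]
Observe that $D(1)=0$ and $D'(1)=-T$.

\begin{lem}\label{typical}
There is a constant $C$, depending only on $\beta$, with the following property. Fix $\eta\in(0,1/2]$, and let $\mathcal G$ be the set of $n\ge2$ such that
\[
|g_n'(\xi r_*)-D(\xi)|\le C\eta,\qquad|r_*g_n''(\xi r_*)-D'(\xi)|\le C\eta\qquad(1/2\le\xi\le2).
\]
Then there is $c=c(\beta,\eta)>0$ such that, for large $x$,
\[
\sum_{n\le x,\ n\notin\mathcal G}W(n)\le x\exp(f(r_*)-cr_*).
\]
\end{lem}

\begin{proof}
Take $\sigma=1+1/L$ and $s=\sigma/\beta$. By \eqref{F} and \eqref{Psi1},
\begin{equation}\label{rk}
x^\sigma F_r(\sigma)\le x\exp(f(r)+O(r^\beta))\qquad(r\ge1).
\end{equation}
In view of \eqref{rankin} and \eqref{far}, it is enough to prove that $\PP_{r,\sigma}(n\notin\mathcal G)\le e^{-cr}$ when $|r/r_*-1|\le\eta$. For such $r$ we have $P=o(r)$. Put
\[
U=\sum_{p\le P}|J_p-\mu_p|,\qquad V=\sum_{p>P}J_p,\qquad V'=\sum_{p>P}\max(J_p-1,0).
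\]

Apply \eqref{tilt} with $h=\eta/32$. For $p\le P$ it gives
\[
\E\,e^{\beta h|J_p-\mu_p|/2}\ll_\eta t_p^\beta e^{8\beta t_ph^2}.
\]
Since $\sum_pt_p\le r$, independence and \eqref{cheb} yield
\[
\PP_{r,\sigma}(U>\eta r)\le\exp\big(-\beta h\eta r/2+8\beta h^2r+o(r)\big)\le e^{-cr}.
\]

For $p>P$ and $|h|\le(\beta\log2)/2$, part 1 of Lemma \ref{negbin} gives
\[
\log\E\,e^{hJ_p}=(e^h-1)t_p^\beta+O(t_p^{2\beta}),\qquad \log\E\,e^{h\max(J_p-1,0)}\ll t_p^{2\beta}.
\]
Here $\sum_{p>P}t_p^{2\beta}=o(r)$, and
\[
\Sigma:=\sum_{p>P}t_p^\beta=r^\beta(\ell+O(\log\ell))=\lambda r_*(1+O(\eta)).
\]
Apply Markov's inequality to these exponential moments, with a small fixed $h$ of either sign. It shows that $|V-\Sigma|\le\eta r$ and $V'\le\eta r$ outside a set of probability at most $e^{-cr}$.

Suppose now that $U$, $V'$ and $|V-\Sigma|$ are all at most $\eta r$. Put $\mu_p^*=r_*/(p^{1/\beta}-1)$. Then
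\[
\sum_{p\le P}|J_p-\mu_p^*|\ll\eta r_*,\qquad \sum_{p>P}\mu^*_p=o(r_*).
\]
Let $v\in[r_*/2,2r_*]$ and $k\in\{1,2\}$. For $p\le P$, replace $\sum_{i<J_p}(v+i)^{-k}$ by the corresponding integral, with error at most $v^{-k}$. For $p>P$, replace it by $J_pv^{-k}$, with total error at most $V'v^{-k}$. We obtain
\[
\sum_p\sum_{0\le i<J_p}\frac1{(v+i)^k}=\sum_p\int_0^{\mu_p^*}\frac{du}{(v+u)^k}+\frac{\lambda r_*}{v^k}+O(\eta r_*^{1-k}).
\]
For large $x$ the implied constant depends only on $\beta$. By \eqref{gder}, this says that $n\in\mathcal G$, for a suitable $C$.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{th1}
Let $0<\beta<\theta$. As $x\to\infty$,
\begin{equation}\label{th1a}
M_\beta(x)\sim\frac{\kappa\,x}{\log x\,\sqrt{\log\log x}}\ \sum_{r\ge1}\frac{H_r}{\Gamma(r^\beta)}(\log x)^{r^\beta}.
\end{equation}
In particular, with $\ell=\log\log x$,
\begin{equation}\label{th1b}
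\log\frac{M_\beta(x)}x=\frac{(1-\beta)\,\ell^{1/(1-\beta)}}{\big(\log(2/\zeta(1/\beta))\big)^{\beta/(1-\beta)}}-\ell+O\big(\ell^{\beta/(1-\beta)}\log\ell\big).
\end{equation}
\end{theorem}

\begin{proof}
Fix a small $\eta>0$ and let $n\in\mathcal G$. Since $D(1)=0$ and $D'(1)=-T$, the function $g_n$ has its maximum at a point $v_n=r_*(1+O(\eta))$. Also
\[
g_n''(v)=-(T+O(\eta))/r_*\qquad(|v-v_n|\le\eta r_*).
\]
Outside this interval, concavity gives $g_n(v)\le g_n(v_n)-c\eta|v-v_n|$. Comparison with a Gaussian sum therefore gives, for $\gamma=1$ and for $\gamma=\beta$,
\[
\sum_{r\ge1}w_r(n)^\gamma=(1+O(\eta))\,e^{\gamma g_n(v_n)}\sqrt{\frac{2\pi r_*}{\gamma T}}.
\]
The left side is $2K(n)$ for $\gamma=1$ and $W(n)$ for $\gamma=\beta$. As $r_*^{(\beta-1)/2}=(\lambda/\ell)^{1/2}$, it follows that
\[
K(n)^\beta=(1+O(\eta))\,\kappa\,\ell^{-1/2}W(n)\qquad(n\in\mathcal G).
\]

For every $n\ge2$ we have $K(n)^\beta\le W(n)$, because $\beta<1$. So Lemma \ref{typical} gives
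\[
M_\beta(x)=(1+O(\eta))\,\kappa\,\ell^{-1/2}\sum_{r\ge1}S_r(x)+O\big(xe^{f(r_*)-cr_*}\big).
\]
By \eqref{far}, \eqref{rk} and Lemma \ref{sizeA}, the $r$ outside $[r_*/2,2r_*]$ contribute $O(xe^{f(r_*)-cr_*})$ to both $\sum S_r(x)$ and $\sum xA_r(x)$. Lemma \ref{SD} applies to the remaining $r$. By \eqref{sumA}, the error terms are $o(\ell^{-1/2}\sum xA_r(x))$. Letting $\eta\to0$ proves \eqref{th1a}, and \eqref{th1b} follows from \eqref{sumA}.
\end{proof}

\section{Frequency of the large values}

\subsection{Two constructions}

The exponents $r/(p^\rho-1)$ come from an optimization problem solved by Evans \cite{Eva}. Rounded exponents of this kind are used in \cite{DHN} to bound the maximal order of $K$ from below. We need the following version.

\begin{lem}\label{core}
Let $m_r=\prod_pp^{\lfloor(r-1)/(p^\rho-1)\rfloor}$. All prime factors of $m_r$ are at most $r^\theta$, and
\[
\log m_r=\frac ra+O(r^\theta),\qquad\log w_r(m_r)=\frac{\rho r}a+O(r^\theta).
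\]
\end{lem}

\begin{proof}
The exponent of $p$ is positive only if $p^\rho\le r$. The difference between $\log m_r$ and $(r-1)/a$ is at most
\[
\sum_{p\le r^\theta}\log p+r\sum_{p>r^\theta}\frac{\log p}{p^\rho-1}\ll r^\theta .
\]
Take $s=\rho$ in Section 2. Since $\zeta(\rho)=2$, part 3 of Lemma \ref{negbin} gives
\[
w_r(m_r)m_r^{-\rho}=\prod_p\max_jb_p(j).
\]
This product is $e^{O(r^\theta)}$, by parts 1 and 3 of that lemma and \eqref{cheb}.
\end{proof}

We shall multiply $m_r$ by many larger primes, each of which multiplies $w_r$ by $r$.

\begin{lem}\label{large}
Let $z\ge2$, and suppose that $\Lambda=\log\dfrac{\log X}{z\log z}\ge3$. There is an integer $k$, with $0\le k\ll z\Lambda$, such that
\[
z^k\sum_{q\in\mathcal Q}\frac1q\ge\exp\big(z\Lambda-O(z+\Lambda)\big).
\]
Here $\mathcal Q$ is the set of squarefree $q\le X$ having exactly $k$ prime factors, all greater than $2z$.
\end{lem}

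\begin{proof}
Put $Q=X^{1/(8z)}$. Then $Q\ge2z$ and $\sum_{2z<p\le Q}1/p=\Lambda+O(1)$. Form a random squarefree $q$ by including each prime of $(2z,Q]$ independently, with probability $z/(p+z)$. A given $q$ has probability $z^{\omega(q)}/(q\Pi)$, where
\[
\Pi=\prod_{2z<p\le Q}\Big(1+\frac zp\Big)=\exp(z\Lambda+O(z)).
\]
We have
\[
\E\log q\le z\sum_{p\le Q}\frac{\log p}p\le2z\log Q=\frac{\log X}4,\qquad \E\,\omega(q)\ll z\Lambda .
\]
By Markov's inequality, with probability at least $1/2$ we have both $q\le X$ and $\omega(q)\le4\,\E\,\omega(q)$. So for some $k\ll z\Lambda$ the event $\{q\le X,\ \omega(q)=k\}$ has probability $\gg1/(z\Lambda)$.
\end{proof}

\subsection{Estimate of $N(x,y)$}

\begin{theorem}\label{th2}
Put $z=(a\theta\log y)^\theta$. Uniformly for
\[
(\log\log x)^5\le\log y\le\rho\Big(1-\frac1{\log\log x}\Big)\log x,
\]
we have
\begin{equation}\label{th2a}
N(x,y)=\frac x{y^\theta}\exp\bigg\{z\Big(\log\frac{\log(x/y^\theta)}{z\log z}+O(1)\Big)\bigg\}.
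\end{equation}
In particular, for fixed $\alpha\in(0,\rho)$,
\[
N(x,x^\alpha)=x^{1-\alpha\theta}\exp\Big\{(a\alpha\theta\log x)^\theta\big((1-\theta)\ell-\log\ell+O_\alpha(1)\big)\Big\}.
\]
\end{theorem}

For the proof, put
\[
r_0=a\theta\log y,\qquad Y=\log(x/y^\theta)=L-\frac{r_0}a,\qquad\Lambda=\log\frac Y{z\log z}.
\]
Then $z=r_0^\theta$, $\ell^5\ll r_0\le aL$, $L/\ell\le Y\le L$ and $\ell/3\le\Lambda\le\ell$. Since $5\theta>2$ and $5(1-\theta)>2$, we also have
\begin{equation}\label{small}
\ell^2=o(z),\qquad z\ell^2\log r_0=o(r_0).
\end{equation}

\paragraph{Proof of the upper bound in \eqref{th2a}}
By Lemma \ref{comp}, $N(x,y)\le\sum_{r\le R}N_r$, where $N_r$ counts the $n\le x$ with $w_r(n)\ge y/R$. As $\log R\ll\ell$, it is enough to bound each $N_r$.

Put $\delta=z/(10Y)$. For a parameter $\nu\in[0,1/2]$, take
\[
\beta=\theta(1-\nu),\qquad\sigma=1+\delta,\qquad s=\sigma/\beta .
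\]
Then $\beta(s-\rho)=\delta+\nu$ and $y^{-\beta}=y^{-\theta}e^{\nu r_0/a}$. For $r\le R$ we have $\delta\log2r\le1$ and $\delta^2r=o(z)$. Moreover
\[
\Psi\le r^\theta\Lambda+O(r^\theta+z).
\]
This follows from \eqref{Psi2} if $r\ge\sqrt{r_0}$, and from \eqref{Psi1} and \eqref{small} otherwise. Now $N_r\le(R/y)^\beta x^\sigma F_r(\sigma)$, so \eqref{F} and \eqref{conv} give
\begin{equation}\label{Nr}
N_r\le\frac x{y^\theta}\exp\Big\{r^\theta\Lambda-\frac{(\delta+\nu)(r-r_0)}a+O(\nu^2r+r^\theta+z)\Big\}.
\end{equation}

If $r\le r_0$, take $\nu=0$. By concavity, $r^\theta\le z-\theta z(r_0-r)/r_0$. Also
\[
\frac\delta a\le\frac{z\ell}{10r_0}\le\frac{\theta z\Lambda}{r_0}.
\]
So the exponent in \eqref{Nr} is at most $z\Lambda+O(z)$.

If $r=r_0(1+v)$ with $v>0$, take $\nu=c_1v/(1+v)$, where $c_1$ is a small absolute constant. The exponent in \eqref{Nr} is then at most
\[
z\Lambda+O(z)+2z\Lambda v-cr_0\frac{v^2}{1+v}.
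\]
By \eqref{small}, the sum of the last two terms is negative for $v\ge1$. For $v\le1$ it is at most $O(z^2\Lambda^2/r_0)=o(z)$. \qed

\paragraph{Proof of the lower bound in \eqref{th2a}}
Apply Lemma \ref{large} with $X=e^{Y/3}$. It provides $k\ll z\ell$ and a set $\mathcal Q$ such that
\begin{equation}\label{Qsum}
z^k\sum_{q\in\mathcal Q}\frac1q\ge\exp(z\Lambda-O(z)).
\end{equation}
Let $C$ be a constant to be chosen, and put
\[
r=\lceil r_0-a\theta k\log r_0+Cz\rceil,\qquad m=m_r .
\]
By \eqref{small}, $r/r_0=1+o(1/\ell)$. Hence $k\log r=k\log r_0+o(z)$, and Lemma \ref{core} gives
\[
\log\big(w_r(m)r^k\big)=\log y+\frac{\rho Cz}a+O(z).
\]
For large $x$ the implied constant does not depend on $C$. We can therefore fix $C$ so that $w_r(m)r^k\ge2y$. The same lemma shows that the prime factors of $m$ are less than $2z$, and that
\begin{equation}\label{sizem}
m=y^\theta z^{-k}e^{O(z)}.
\end{equation}

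As $z=o(Y)$, we have $x/(mq)\ge2X$ for all $q\in\mathcal Q$. Consider the integers $n=mqp$ with $q\in\mathcal Q$ and $X<p\le x/(mq)$. They are distinct, and the three factors are pairwise coprime. Each of them satisfies
\[
K(n)\ge w_r(n)/2\ge w_r(m)r^k/2\ge y .
\]
Their number is
\[
\gg\frac x{mL}\sum_{q\in\mathcal Q}\frac1q\ge\frac x{y^\theta}\exp(z\Lambda-O(z)),
\]
by \eqref{Qsum} and \eqref{sizem}. This proves Theorem \ref{th2}. \qed

\subsection{The critical moment}

\begin{theorem}\label{th3}
We have
\[
\log\frac{M_\theta(x)}x=(a\log x)^\theta\big((1-\theta)\log\log x-2\log\log\log x+O(1)\big).
\]
\end{theorem}

\begin{proof}
Put $\Lambda_0=(1-\theta)\ell-2\log\ell$. For the lower bound we use $M_\theta(x)\ge y^\theta N(x,y)$ with $\log y=\rho L(1-1/\ell)$. In Theorem \ref{th2} we then have $z=(aL)^\theta(1+O(1/\ell))$ and $\Lambda=\Lambda_0+O(1)$, as required.

For the upper bound, Lemma \ref{comp} gives $M_\theta(x)\le R^\theta\sum_{r\le R}S_r(x)$, where $\beta=\theta$. Take
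\[
\delta=a\theta(aL)^{\theta-1}\Lambda_0,\qquad\sigma=1+\delta,\qquad s=\rho\sigma .
\]
For $r\le R$ we have $\delta^2r\ll L^\theta$. We also have $\Psi\le r^\theta\Lambda_0+O(L^\theta)$, by \eqref{Psi2} if $r\ge\sqrt L$ and by \eqref{Psi1} otherwise. So \eqref{rankin}, \eqref{F} and \eqref{conv} give
\[
\log\frac{S_r(x)}x\le\delta\Big(L-\frac ra\Big)+r^\theta\Lambda_0+O(L^\theta).
\]
The main term is a concave function of $r$. By the choice of $\delta$, its derivative vanishes at $r=aL$, where its value is $(aL)^\theta\Lambda_0$.
\end{proof}

\section{The moments of order $\beta>\theta$}

\subsection{The constant $I(\beta)$}

Fix $\beta>\theta$.

\begin{definition}
We put
\[
\varphi(t)=\log\sum_{j\ge0}\Big(e^{-t}\frac{t^j}{j!}\Big)^\beta\quad(t>0),\qquad I(\beta)=\int_0^\infty\varphi(t)\,\frac{dt}{t^{1+\theta}}.
\]
\end{definition}

\begin{lem}\label{Psiasym}
The integral $I(\beta)$ converges absolutely. As $r\to\infty$, uniformly for $|s-\rho|\le2(\log r)^{-2}$,
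\[
\Psi=\sum_p\psi_p=(I(\beta)+o(1))\frac{r^\theta}{\log r}.
\]
\end{lem}

\begin{proof}
Let $\gamma=\min(\beta,1)$, so that $\gamma>\theta$. By Lemma \ref{local},
\begin{equation}\label{dom}
|\psi|\ll t^\gamma\quad(t\le1/2),\qquad|\psi|\ll\log4t\quad(t\ge1/2).
\end{equation}
Let $r\to\infty$ with $t$ in a compact subset of $(0,\infty)$. For each $j$ we have $b(j)\to e^{-t}t^j/j!$ uniformly in $t$. Part 2 of Lemma \ref{negbin} gives the summable majorant $b(j)^\beta\ll e^{-\beta j/3}$. Hence $\psi\to\varphi(t)$ uniformly. In particular $\varphi$ satisfies \eqref{dom}, and the integral converges absolutely.

Fix a small $\varepsilon>0$. By the prime number theorem, the number of primes with $t_p\ge t$ is
\[
\pi\big((r/t)^{1/s}\big)\sim\rho\,t^{-\theta}\frac{r^\theta}{\log r},
\]
uniformly for $\varepsilon\le t\le1/\varepsilon$. Since $\rho\theta=1$ and $\varphi$ is continuous,
\[
\sum_{\varepsilon\le t_p\le1/\varepsilon}\psi_p=\bigg(\int_\varepsilon^{1/\varepsilon}\varphi(t)\frac{dt}{t^{1+\theta}}+o(1)\bigg)\frac{r^\theta}{\log r}.
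\]
By \eqref{dom} and Chebyshev's estimate, for large $r$ the other primes contribute
\[
\ll\big(\varepsilon^{\gamma-\theta}+\varepsilon^\theta\log(1/\varepsilon)\big)\frac{r^\theta}{\log r}.
\]
It remains to let $\varepsilon\to0$.
\end{proof}

\subsection{Estimate of $M_\beta(x)$}

\begin{theorem}\label{th4}
Let $\beta>\theta$. As $x\to\infty$,
\begin{equation}\label{th4a}
M_\beta(x)=x^{\beta\rho}\exp\bigg\{\big(a^\theta I(\beta)+o(1)\big)\frac{(\log x)^\theta}{\log\log x}\bigg\}.
\end{equation}
\end{theorem}

Throughout the proof we have $r\le R$, $|s-\rho|\le\ell^{-2}$ and $\sigma=\beta s$. Thus $\sigma$ stays bounded away from $1$, and $P\ll L^\theta$. By \eqref{Psi} and \eqref{cheb}, $\Psi\ll L^\theta$.

\paragraph{Proof of the upper bound in \eqref{th4a}}
By Lemma \ref{comp}, it is enough to bound each $S_r(x)$ with $r\le R$. From \eqref{rankin}, \eqref{F} and \eqref{conv},
\[
\log S_r(x)\le\beta\rho L+\beta(s-\rho)\Big(L-\frac ra\Big)+O\big((s-\rho)^2L\big)+\Psi .
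\]
If $|r-aL|>L/\ell$, choose $s-\rho=\pm\ell^{-2}$ with the sign of $r-aL$. The right side is then at most $\beta\rho L-cL/\ell^3$, which is more than enough. If $|r-aL|\le L/\ell$, choose $s=\rho$ and apply Lemma \ref{Psiasym}. \qed

\paragraph{Proof of the lower bound in \eqref{th4a}}
Take $r=\lfloor aL\rfloor$, and consider the random variable $\log n=\sum_pJ_p\log p$ under $\PP_{r,\sigma}$. By Lemma \ref{local}, its variance is
\[
\ll\sum_{p\le P}t_p\log^2(4t_p)\log^2p+\sum_{p>P}t_p^\beta\log^2p\ll L\ell^2 .
\]
Its mean $\mathcal L(s)$ is a continuous function of $s$. We have $\sum_p\mu_p\log p=-r\zeta'(s)/\zeta(s)$. Since $s<2$, the same lemma gives
\begin{align*}
\Big|\mathcal L(s)+r\frac{\zeta'(s)}{\zeta(s)}\Big|&\ll\sum_{p\le P}\sqrt{t_p}\,\log(4t_p)\log p+\sum_{p>P}(t_p^\beta+t_p)\log p\\
&\ll L^\theta\ell^2 .
\end{align*}
At $s=\rho$, the function $-\zeta'/\zeta$ equals $1/a$ and has a negative derivative. Therefore
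\[
\mathcal L(\rho-\ell^{-2})\ge L+cL/\ell^2,\qquad\mathcal L(\rho+\ell^{-2})\le L-cL/\ell^2 .
\]

Put $\Delta=\sqrt L\,\ell^2$. We may choose $s$ in our range so that $\mathcal L(s)=L-\Delta$. By Chebyshev's inequality, $L-2\Delta\le\log n\le L$ with probability at least $1/2$. Hence
\[
S_r(x)\ge\tfrac12F_r(\sigma)e^{\sigma(L-2\Delta)}.
\]
Now use \eqref{F}, the left inequality of \eqref{conv}, and $L-r/a=O(1)$. They give
\[
\log S_r(x)\ge\beta\rho L+\Psi-O(\Delta).
\]
Since $\theta>1/2$, we have $\Delta=o(L^\theta/\ell)$. Lemma \ref{Psiasym} and the inequality $M_\beta(x)\ge2^{-\beta}S_r(x)$ complete the proof. \qed

\begin{rem}
The function $\varphi(t)$ is $1-\beta$ times the R\'enyi entropy of order $\beta$ of the Poisson law with mean $t$. So $I(\beta)$ is positive for $\theta<\beta<1$ and negative for $\beta>1$. It vanishes at $\beta=1$, in agreement with Kalm\'ar's theorem. For the second moment, $\varphi(t)=\log(e^{-2t}I_0(2t))$, where $I_0$ is the modified Bessel function.
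\end{rem}

\subsection{Open problems}

\begin{enumerate}
\item Find an asymptotic formula for $M_\beta(x)$ itself when $\beta\ge\theta$ and $\beta\ne1$.
\item Describe the passage between Theorems \ref{th1}, \ref{th3} and \ref{th4} when $\beta$ tends to $\theta$ with $x$.
\item Prove analogous results for ordered factorizations into distinct parts, which are also considered in \cite{LL}.
\end{enumerate}

\end{document}
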